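\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dif}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\slim}{s-lim}

\title[Positive supersolutions and free dynamics]{Positive supersolutions and free dynamics for Schr\"odinger operators in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

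\begin{document}

\begin{abstract}
We prove that if $V$ is a real Borel function on $\R^3$ and $-\Delta-|V|$ has a positive supersolution, then the wave operators of $-\Delta+V$ exist and are unitary. Moreover, the Agmon--H\"ormander estimate and an optimal range of Strichartz estimates hold with constants independent of $V$. For an attractive potential, the assumption says only that there is no negative spectrum. No decay, regularity, repulsivity or subcriticality is required.
\end{abstract}

\maketitle

\section{Introduction}

Let $V:\R^3\to[-\infty,+\infty]$ be a Borel function. We ask how much of the spectral and scattering theory of $-\Delta+V$ is decided by the existence of a positive function $u$, with $u$ and $Vu$ locally integrable, such that
\begin{equation}\label{eqSuper}
-\Delta u-|V|u\ge0\quad\text{in the sense of distributions in $\R^3$.}
\end{equation}
By the Agmon--Allegretto--Piepenbrink (AAP) principle, such a function exists if and only if
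\begin{equation}\label{eqHardy}
\int_{\R^3}|V|\varphi^2\le\int_{\R^3}|\nabla\varphi|^2\quad\text{for every $\varphi\in C_c^\infty(\R^3)$;}
\end{equation}
see Proposition~\ref{propAAP}. The principle is classical for potentials in the Kato class \cite{Simon}. The passage from supersolutions to nonnegative forms was extended to integrable potentials by Lucia and Prashanth \cite{LP}, and to arbitrary Borel potentials by Buccheri, Orsina and Ponce \cite{BOP}.

These results locate the bottom of the spectrum, but do not describe what lies above it. On the half-line, Damanik and Killip \cite{DK} discovered that absence of bound states for both $V$ and $-V$ forces the spectrum to be purely absolutely continuous; see also \cite{DKS}. In higher dimensions, Safronov \cite{Saf1,Saf2} obtained the presence of absolutely continuous spectrum for bounded potentials, without excluding singular spectrum. In $\R^3$, Kato's theory of smooth perturbations \cite{Kato} gives a complete answer when there is room to spare in \eqref{eqHardy}. With $H_0=-\Delta$, it reads as follows; see also \cite{FKV}.

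\begin{theorem}[Kato]\label{thmKato}
If $V/a$ satisfies \eqref{eqHardy} for some $0<a<1$, and $H$ is the form sum of $H_0$ and $V$, then the wave operators
\begin{equation}\label{eqWave}
\Omega_\pm=\slim_{t\to\pm\infty}e^{itH}e^{-itH_0}
\end{equation}
exist and are unitary on $L^2(\R^3)$.
\end{theorem}

The proof sums a geometric series of ratio $a$, and its bounds blow up as $a\to1$. At $a=1$ the functional setting itself changes. For $V=-1/(4|x|^2)$, the energy space is larger than $W^{1,2}$ and solutions need not belong to $L^2(|V|\dif x)$; see \cite{VZ,BOP}. The case $a=1$ has been treated for particular classes, such as rapidly decaying potentials with a zero resonance \cite{JK,Yajima} and the inverse square potential \cite{Suzuki,Mizutani}. A general potential satisfying \eqref{eqHardy} may have a dense set of singularities and need not tend to zero at infinity.

We show that the room in Theorem~\ref{thmKato} is not needed. To define the operator, let $T_n$ denote truncation at the levels $\pm n$ and set
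\begin{equation}\label{eqTrunc}
V_n=\Bigl(1-\frac1n\Bigr)T_n(V)\one_{B_n},\qquad H_n=-\Delta+V_n .
\end{equation}
Whenever the quadratic form of $-\Delta-|V|$ is bounded from below, $H_n$ converges in the strong resolvent sense to a self-adjoint operator $H$, which does not depend on the way of truncating; see Proposition~\ref{propOperator}. This operator is the form sum in the situation of Theorem~\ref{thmKato}. If $V\le0$ and the form is closable, it is the Friedrichs extension.

\begin{theorem}\label{thmWave}
If \eqref{eqSuper} has a positive solution, then the wave operators \eqref{eqWave} exist and are unitary on $L^2(\R^3)$. In particular, $H$ is unitarily equivalent to $-\Delta$ and has purely absolutely continuous spectrum.
\end{theorem}

For attractive potentials the assumption is also necessary, so that the AAP principle acquires a third equivalent condition.

\begin{corollary}\label{corAAP}
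Let $V\le0$ be such that the quadratic form of $-\Delta+V$ is bounded from below. The following are equivalent:
\begin{enumerate}
\item[(a)] $-\Delta+V$ has a positive supersolution;
\item[(b)] the quadratic form of $-\Delta+V$ is nonnegative;
\item[(c)] the wave operators \eqref{eqWave} exist and are unitary.
\end{enumerate}
\end{corollary}

We prove both statements in Section~\ref{secWave}. They rest on a resolvent estimate in which nothing depends on the potential.

\begin{theorem}\label{thmResolvent}
There is an absolute constant $C$ with the following property. If \eqref{eqSuper} has a positive solution, then for all balls $B$ and $B'$, with radii $R$ and $R'$,
\begin{equation}\label{eqResolvent}
\bigl\|\one_B(H-z)^{-1}\one_{B'}\bigr\|_{L^2\to L^2}\le C\sqrt{\frac{RR'}{|z|}}\quad\text{for every $z\in\mathbb C\setminus[0,\infty)$.}
\end{equation}
\end{theorem}

For $V=0$, this is the scale invariant form of the estimate of Agmon and H\"ormander \cite{AH}. Its extensions by the method of multipliers require repulsivity or smallness conditions \cite{PV,BPST,BM}, and without such conditions the constants depend on the potential \cite{RT}. By Stone's formula and Kato's criterion \cite[Theorem~XIII.25]{RS}, estimate \eqref{eqResolvent} gives local smoothing for the Schr\"odinger equation and local decay for the wave equation:
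\begin{equation}\label{eqSmoothing}
\int_\R\int_{B_R(x_0)}\Bigl(|H^{1/4}e^{-itH}f|^2+|e^{-it\sqrt H}f|^2\Bigr)\dif x\dif t\le CR\|f\|_{L^2}^2 .
\end{equation}
Thus an attractive potential that cannot bind a particle cannot trap a wave either. We prove Theorem~\ref{thmResolvent} in Section~\ref{secVar}, together with a universal resonance-free region. The Strichartz estimates are universal as well.

\begin{theorem}\label{thmStrichartz}
Let $2\le p<3$ and $\frac2\ell+\frac3p=\frac32$. If \eqref{eqSuper} has a positive solution, then
\begin{equation}\label{eqStrichartz}
\|e^{-itH}f\|_{L^\ell(\R;L^p(\R^3))}\le C_p\|f\|_{L^2}\quad\text{for every $f\in L^2(\R^3)$,}
\end{equation}
where $C_p$ depends only on $p$.
\end{theorem}

In the situation of Theorem~\ref{thmKato}, the method of Rodnianski and Schlag \cite{RoS} gives \eqref{eqStrichartz} for $p<6$ with a constant depending on $a$. The range $p<3$ is the one known for finitely many point interactions \cite{DMSY}, and it cannot be enlarged in Theorem~\ref{thmStrichartz}; see Example~\ref{exStrichartz}. The dimension is also essential. In $\R^N$ with $N\le2$, only $V=0$ satisfies \eqref{eqHardy}. Theorem~\ref{thmResolvent} is false for $N\ge4$, and Theorem~\ref{thmWave} is false for $N\ge5$; see Example~\ref{exDimension}.

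Our last result allows bound states. A quadratic form has \emph{finite Morse index} if the subspaces of $C_c^\infty(\R^3)$ on which it is negative definite have bounded dimension.

\begin{theorem}\label{thmIndex}
If $V\in L^1_{\mathrm{loc}}(\R^3)$ and the quadratic form of $-\Delta-|V|$ has finite Morse index, then this form is bounded from below, the wave operators \eqref{eqWave} exist, and their ranges coincide with the absolutely continuous subspace of $H$.
\end{theorem}

This covers $L^{3/2}(\R^3)$, the Rollnik class, and every attractive potential with finitely many bound states. In contrast, completeness may fail for compactly supported oscillating potentials \cite{Pearson}.

Like Kato, we use that the Helmholtz kernel in $\R^3$ has the same modulus as the Newton kernel. The new point is to keep what this comparison discards. The charge $q=-V\psi$ of a wave $\psi$ can nearly saturate the comparison only if most distances between its points are close to multiples of half a wavelength. We show in Section~\ref{secKey} that such a charge must radiate. This yields a norm in which the Lippmann--Schwinger equation is well posed, uniformly over all potentials that satisfy \eqref{eqHardy}.

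We do not know whether singular spectrum in $(0,\infty)$ can occur under the assumption of Theorem~\ref{thmIndex}.

\section{Approximation scheme}

We write $B_R=B_R(0)$, $\langle f,g\rangle=\int f\bar g$ and $\widehat f(\xi)=\int e^{-i\xi\cdot x}f(x)\dif x$. The space of compactly supported complex $L^2$ functions is denoted by $L^2_c$. Constants $C,c>0$ are absolute unless we say otherwise. Let
\[
G_k(x)=\frac{e^{ik|x|}}{4\pi|x|},\qquad\text{so that}\quad|G_k|\le G_0\quad\text{when $\Im k\ge0$.}
\]
The results of this section are essentially known, and we prove them in the form that we need.

\begin{proposition}\label{propAAP}
Let $V$ be finite almost everywhere. Then \eqref{eqSuper} has a positive solution if and only if \eqref{eqHardy} holds, if and only if
\begin{equation}\label{eqDual}
\iint\frac{|q(x)q(y)|}{4\pi|x-y|}\dif x\dif y\le\int_{\{V\ne0\}}\frac{|q|^2}{|V|}
\end{equation}
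for every measurable function $q$ that vanishes on $\{V=0\}$.
\end{proposition}

Supersolutions are provided by the next lemma.

\begin{lemma}\label{lemSuper}
Let $\zeta\ge0$ be bounded. If $\int|V|\varphi^2\le\int(|\nabla\varphi|^2+\zeta\varphi^2)$ for every $\varphi\in C_c^\infty(\R^3)$, then there is a positive function $u\in L^2_{\mathrm{loc}}$, locally bounded away from zero, such that $Vu\in L^1_{\mathrm{loc}}$ and $-\Delta u+\zeta u\ge|V|u$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemSuper}]
The AAP principle for bounded potentials \cite[Theorem~C.8.1]{Simon} gives $u_n>0$ with $-\Delta u_n+\zeta u_n=|V_n|u_n$ and $\int_{B_1}u_n=1$. By the weak Harnack inequality for $-\Delta+\zeta$, on each ball the sequence $(u_n)$ is bounded in $L^2$ and bounded away from zero. A weak limit $u$ satisfies $-\Delta u+\zeta u\ge|V_m|u$ for every $m$, and we let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propAAP}]
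Let $T=|V|^{1/2}(-\Delta)^{-1/2}$. Inequalities \eqref{eqHardy} and \eqref{eqDual} say that $\|T\|\le1$ and $\|T^*\|\le1$, respectively. They are thus equivalent for $V_n$, and then for $V$ by monotone convergence. Lemma~\ref{lemSuper} shows that \eqref{eqHardy} implies \eqref{eqSuper}. Conversely, a positive solution of \eqref{eqSuper} satisfies
\begin{equation}\label{eqSchur}
u\ge G_0*(|V|u)
\end{equation}
by the Riesz decomposition. Schur's test with the function $|V|^{1/2}u$ shows that \eqref{eqSchur} implies \eqref{eqDual}.
\end{proof}

\begin{proposition}\label{propOperator}
Assume that $-\Delta-|V|+\lambda\ge1$ as a form on $C_c^\infty(\R^3)$, for some $\lambda\ge1$. Then there is a self-adjoint operator $H$ such that $-\Delta+U_n\to H$ in the strong resolvent sense, for every sequence of bounded real functions with $|U_n|\le|V|$ and $U_n\to V$ almost everywhere.
\end{proposition}

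\begin{proof}
Let $K=(-\Delta+\lambda)^{-1}$. If $U$ is bounded and $|U|\le|V|$, then $|U|\le a(-\Delta+\lambda)$ for some $a<1$. Hence $(-\Delta+U+\lambda)^{-1}=\sum_{j\ge0}(-KU)^jK$, and this operator has norm at most $1$. By monotone convergence, the operator
\begin{equation}\label{eqMajorant}
\mathcal K=\sum_{j\ge0}(K|V|)^jK,
\end{equation}
which has a positive kernel, also has norm at most $1$. By dominated convergence, $(-\Delta+U_n+\lambda)^{-1}$ converges strongly to $\sum_j(-KV)^jK$. The limit is self-adjoint and is bounded from below by $\frac12K$, because $U_n\le-\Delta+\lambda$. It is therefore injective, and has the form $(H+\lambda)^{-1}$.
\end{proof}

\section{An estimate for Helmholtz potentials}\label{secKey}

No potential $V$ appears in this section. Given $q\in L^2_c$, in double integrals with respect to $\mathrm dx\dif y$ we write
\[
r=|x-y|,\qquad\alpha=|q(x)q(y)|,\qquad\beta=\Re\bigl(q(x)\overline{q(y)}\bigr).
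\]
For $k>0$ and $s\in\{1,-1\}$, we define the \emph{defect} and the \emph{radiated power} of $q$ by
\[
D_s(q)=\iint\frac{\alpha-s\beta\cos kr}{4\pi r},\qquad P(q)=\iint\frac{\beta\sin kr}{4\pi r}.
\]
The integrand of $D_s$ is nonnegative, and
\begin{equation}\label{eqPower}
P(q)=\Im\langle G_k*q,q\rangle=\frac{k}{16\pi^2}\int_{S^2}|\widehat q(k\omega)|^2\dif\omega\ge0 .
\end{equation}
Neither quantity changes when $q$ is replaced by $\bar q$. We also set
\[
\|\psi\|_*^2=\sup_{x_0,\,R}\frac1R\int_{B_R(x_0)}|\psi|^2 .
\]

\begin{proposition}\label{propKey}
For every $q\in L^2_c$, $k>0$ and $s\in\{1,-1\}$,
\begin{equation}\label{eqKey}
k\|G_{\pm k}*q\|_*^2+\sup_{x_0,\,R}\frac1{R+1/k}\biggl(\int_{B_R(x_0)}|q|\biggr)^2\le C\bigl(D_s(q)+P(q)\bigr).
\end{equation}
If $1\le k\le2$ and $2\le p<3$, then also, for every $x_0\in\R^3$,
\begin{equation}\label{eqLocal}
\|G_k*q\|^2_{L^p(B_2(x_0))}\le C_p\bigl(D_s(q)+P(q)\bigr).
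\end{equation}
\end{proposition}

By scaling, translation and conjugation, we may take $k=1$, $x_0=0$ and the plus sign. We abbreviate $D=D_s(q)$, $P=P(q)$ and $\psi=G_1*q$. Our first lemma gives the estimate up to an error term. It uses Morawetz's multiplier \cite{Morawetz}, applied to a pair of outgoing waves so that there is no flux at infinity.

\begin{lemma}\label{lemMorawetz}
Let $R\ge1$ and $a(x)=(R^2+|x|^2)^{1/2}$. Then
\[
\frac1R\int_{B_R}|\psi|^2+\frac1R\biggl(\int_{B_R}|q|\biggr)^2\le C(D+P+E_R),
\quad\text{where}\quad E_R=\iint\frac{\alpha}{a(x)(1+r)} .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemMorawetz}]
We have $R^2a^{-3}\le\nabla^2a\le a^{-1}$ as matrices, and $\Delta^2a=-15R^4a^{-7}$. Thus the Hermitian form
\[
M(f,g)=\int\Bigl(2\nabla^2a\,\nabla f\cdot\nabla\bar g-\tfrac12\Delta^2a\,f\bar g\Bigr)
\]
is nonnegative; we write $M(f)=M(f,f)$. Let $L=-\Delta-1$ and $Zf=\nabla a\cdot\nabla f+\frac12f\Delta a$. For smooth $f$ and $g$, differentiation gives
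\begin{equation}\label{eqMultiplier}
Lf\,Zg+Lg\,Zf=2\nabla^2a\,\nabla f\cdot\nabla g-\tfrac12\Delta^2a\,fg-\Div J,
\end{equation}
where $J=Zg\,\nabla f+Zf\,\nabla g+(fg-\nabla f\cdot\nabla g)\nabla a-\frac12fg\nabla\Delta a$. If $f$, $g$ and their gradients are $O(1/|x|)$, then the radial component of $J$ is
\begin{equation}\label{eqFlux}
2\,\partial_{|x|}f\,\partial_{|x|}g+fg-\nabla f\cdot\nabla g+O(|x|^{-3}).
\end{equation}

Let $\phi=(\Im G_1)*q$, so that $L\phi=0$. For $x=|x|\omega$, we have
\[
|\phi(x)|+|\nabla\phi(x)|\le C\frac{|\widehat q(\omega)|+|\widehat q(-\omega)|}{|x|}+O(|x|^{-2}).
\]
Integrating \eqref{eqMultiplier} with $f=\phi$ and $g=\bar\phi$ over large balls, we get from \eqref{eqPower} that
\begin{equation}\label{eqMphi}
M(\phi)\le CP .
\end{equation}

Fix a real radial function $w\in C_c^\infty(B_1)$ with $\int w(x)\frac{\sin|x|}{|x|}\dif x=1$, and let $K_1=w*G_1$ and $K_2=w*K_1$. By the mean value property of the Helmholtz equation, $\Im K_1=\Im G_1$, and $K_j=G_1$ outside $B_j$. Let $v=(\Re K_1)*q$ and take
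\[
f=K_1*q=v+i\phi,\qquad g=K_1*\bar q=\overline{v-i\phi}.
\]
Then $\nabla f=i\omega f+O(|x|^{-2})$, and the same holds for $g$. Hence \eqref{eqFlux} is $O(|x|^{-3})$, and integration of \eqref{eqMultiplier} gives
\[
M(v+i\phi,v-i\phi)=2\iint\beta\,T(x,y),
\]
where
\[
T(x,y)=\int w(z-x)\Bigl(\nabla a(z)\cdot\nabla K_1(z-y)+\tfrac12\Delta a(z)K_1(z-y)\Bigr)\dif z .
\]
Since $|K_1|+|\nabla K_1|\le C/(1+|\cdot|)$ and $|\nabla^2a|\le C/a(x)$ on $B_1(x)$, we have
\[
|T(x,y)-\nabla a(x)\cdot\nabla K_2(x-y)|\le\frac{C}{a(x)(1+r)} .
\]
Symmetrization in $x$ and $y$ turns $2\nabla a(x)\cdot\nabla K_2(x-y)$ into $mK_2'(r)$, where
\[
m=\bigl(\nabla a(x)-\nabla a(y)\bigr)\cdot\frac{x-y}{r},\qquad0\le m\le\min\Bigl\{2,\frac{2r}{a(x)}\Bigr\}.
\]
Moreover, $|K_2'(r)-ie^{ir}/(4\pi r)|\le C/(r(1+r))$. Altogether,
\begin{equation}\label{eqIdentity}
\biggl|M(v)-M(\phi)+2i\Re M(v,\phi)-\iint\beta m\,\frac{ie^{ir}}{4\pi r}\biggr|\le CE_R .
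\end{equation}

Let $Y=\iint\alpha m/(4\pi r)$. The real part of \eqref{eqIdentity} gives $M(v)\le M(\phi)+Y+CE_R$. The imaginary part gives
\[
Y\le2D+s\iint\frac{\beta m\cos r}{4\pi r}\le2D+2\sqrt{M(v)M(\phi)}+CE_R .
\]
From these two inequalities and \eqref{eqMphi},
\[
M(f)+Y\le C(D+P+E_R).
\]

On $B_{2R}$ we have $\nabla^2a\ge c/R$. Hence
\[
Y\ge\frac cR\biggl(\int_{B_R}|q|\biggr)^2\quad\text{and}\quad M(f)\ge\frac cR\int_{B_{2R}}|\nabla f|^2 .
\]
Testing the equation $f=-\Delta f-w*q$ with $\chi^2\bar f$, where $\chi$ is a cutoff between $B_R$ and $B_{2R}$, we get $\int_{B_R}|f|^2\le C\int_{B_{2R}}(|\nabla f|^2+|w*q|^2)$. Finally, $\psi=f+(G_1-K_1)*q$. Both $h=w$ and $h=G_1-K_1$ are $L^2$ functions that vanish outside $B_1$, and so
\[
\int_{B_{2R}}|h*q|^2\le\|h\|_{L^2}^2\iint_{\{|x|<3R,\ r<2\}}\alpha\le CRE_R .
\]
The conclusion follows.
\end{proof}

To absorb $E_R$ we need to gain a power of $R$. The gain comes from analyticity in the wave number.

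\begin{lemma}\label{lemAnalytic}
For every $R\ge1$,
\[
\iint_{B_R\times B_R}\frac\alpha{1+r}\le CR^{1/2}\biggl(D+\frac1R\int_{B_{2R}}|\psi|^2\biggr).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemAnalytic}]
Let $\epsilon=1/R$. Take $\chi\in C_c^\infty(B_{2R})$ with $0\le\chi\le1$, $\chi=1$ on $B_R$ and $|\nabla^j\chi|\le C\epsilon^j$ for $j=1,2$. We may assume that $g=\chi q$ is nontrivial. Denote by $\alpha_g$ and $\beta_g$ the densities associated with $g$, and note that $D_s(g)\le D$. The function
\[
\Gamma(\kappa)=\iint\frac{\alpha_g-s\beta_ge^{i\kappa r}}{4\pi r}
\]
is holomorphic. In the open first quadrant,
\[
\Re\Gamma(\kappa)>0\quad\text{and}\quad-s\Im\Gamma(\kappa)=\Im\langle(-\Delta-\kappa^2)^{-1}g,g\rangle>0 .
\]
Hence $1/(is\Gamma^2)$ has positive real part in the disc of radius $1$ centered at $1+i$. A holomorphic function $F$ with positive real part in the unit disc satisfies $|F(z)|\le\frac{1+|z|}{1-|z|}|F(0)|$. With $\kappa_j=1+ij\epsilon$, we deduce that
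\begin{equation}\label{eqHarnack}
\iint\frac{\alpha_g}{4\pi(1+r)}\le\iint\alpha_g\frac{1-e^{-r}}{4\pi r}\le|\Gamma(1+i)|\le(2R)^{1/2}|\Gamma(\kappa_1)| .
\end{equation}

For $r\le4R$ we have $1-e^{-\epsilon r}\le e^4(e^{-\epsilon r}-e^{-2\epsilon r})$. Therefore
\[
\Re\Gamma(\kappa_1)\le D+e^4\iint\alpha_g\frac{e^{-\epsilon r}-e^{-2\epsilon r}}{4\pi r}
\le CD+e^4s\Re\langle(G_{\kappa_1}-G_{\kappa_2})*g,g\rangle .
\]
The Fourier transforms of $G_{\kappa_1}-G_{\kappa_2}$ and of $\Im G_{\kappa_1}$ are both bounded in modulus by $C\epsilon/d(\xi)^2$, where $d(\xi)=\bigl||\xi|^2-1\bigr|+\epsilon$. Thus
\[
|\Gamma(\kappa_1)|\le CD+C\epsilon\|\widehat g/d\|_{L^2}^2 .
\]
Since
\begin{equation}\label{eqCutoff}
\chi q=(-\Delta-1)(\chi\psi)+2\Div(\psi\nabla\chi)-\psi\Delta\chi
\end{equation}
and $\epsilon(1+|\xi|)\le Cd(\xi)$, we have $\|\widehat g/d\|_{L^2}\le C\|\psi\|_{L^2(B_{2R})}$. It remains to insert this in \eqref{eqHarnack}.
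\end{proof}

\begin{proof}[Proof of Proposition~\ref{propKey}]
Let $R_*\ge4$ and $S=\sup_{R\ge R_*}\frac1R\int_{B_R}|\psi|^2$, which is finite because $\psi=O(1/|x|)$. Given $R\ge R_*$, let $R_j=2^jR$. By Lemma~\ref{lemAnalytic},
\[
\iint_{B_{R_j}\times B_{R_j}}\frac\alpha{1+r}\le CR_j^{1/2}(D+S),
\quad\text{whence}\quad\int_{B_{R_j}}|q|\le CR_j^{3/4}(D+S)^{1/2}.
\]
Let $A_0=B_R$ and $A_j=B_{R_j}\setminus B_{R_{j-1}}$, so that $a\ge R_j/2$ on $A_j$. The set $A_j\times B_{R_{j+1}}$ contributes at most $CR_j^{-1/2}(D+S)$ to $E_R$. For $l\ge j+2$ we have $r\ge R_l/4$ on $A_j\times A_l$, and this set contributes at most $C(R_jR_l)^{-1/4}(D+S)$. Summing, we get
\[
E_R\le CR^{-1/2}(D+S).
\]
Lemma~\ref{lemMorawetz} now gives $S\le C(D+P)+CR_*^{-1/2}S$. We fix $R_*$ so large that the last term is absorbed. Then $S$ and $E_R$ are at most $C(D+P)$, and Lemma~\ref{lemMorawetz} yields both bounds in \eqref{eqKey} for $R\ge R_*$. The bound on $\int_{B_R}|q|$ for smaller radii follows at once.

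For the remaining estimates, write $\psi=G_1*(q\one_{B_{2R_*}})+\psi'$. The translates of $G_1$ are uniformly bounded for $\|\cdot\|_*$, and in $L^p(B_{R_*})$ when $p<3$. By Minkowski's inequality, the first term is thus bounded in both norms by a multiple of $(D+P)^{1/2}$. The function $\psi'$ solves the homogeneous Helmholtz equation in $B_{2R_*}$, and so
\[
\sup_{B_{R_*}}|\psi'|\le C\|\psi'\|_{L^2(B_{2R_*})}\le C(D+P)^{1/2}.
\]
This completes the proof of \eqref{eqKey} and \eqref{eqLocal}.
\end{proof}

\section{Variational setting and proof of Theorem~\ref{thmResolvent}}\label{secVar}

We assume here that $V$ satisfies \eqref{eqHardy}, and we fix $k>0$. Let $X$ be the space of functions $q\in L^2_c$ that vanish on $\{V=0\}$ and satisfy $\int|q|^2/|V|<\infty$. Set $\sigma=-\sgn V$ and $q_s=q\one_{\{\sigma=s\}}$ for $s=\pm1$. For $q,\eta\in X$, we define
\begin{gather*}
\gamma(q,\eta)=\int\frac{\sigma q\bar\eta}{|V|}-\langle G_k*q,\eta\rangle,\\
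A(q)=\int\frac{|q|^2}{|V|}-\sum_{s=\pm1}s\Re\langle G_k*q_s,q_s\rangle,\qquad[q]^2=A(q)+P(q).
\end{gather*}
When $V\le0$, one simply has $\gamma(q,q)=A(q)-iP(q)$. To handle a change of sign, we test with $\theta q$, where $\theta=\sigma-2i$, as in the method of $T$-coercivity \cite{BCZ}.

\begin{proposition}\label{propCoercive}
The quantity $[\,\cdot\,]$ is an inner product norm on $X$. For all $q,\eta\in X$,
\begin{gather}
\sum_{s=\pm1}\bigl(D_s(q_s)+P(q_s)\bigr)\le[q]^2,\label{eqControl}\\
[\theta q]\le4[q],\qquad|\gamma(q,\eta)|\le4[q][\eta],\qquad\Re\gamma(q,\theta q)\ge\tfrac12[q]^2 .\label{eqCoercive}
\end{gather}
Moreover, for every ball $B$ of radius $R$,
\begin{equation}\label{eqEmbedding}
k\|G_{\pm k}*q\|_*^2+\frac1{R+1/k}\biggl(\int_B|q|\biggr)^2\le C[q]^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $I=\iint|q_1(x)q_{-1}(y)|/(4\pi r)$. By \eqref{eqDual} and the definition of $P$,
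\[
A(q)\ge D_1(q_1)+D_{-1}(q_{-1})+2I\quad\text{and}\quad P(q)\ge P(q_1)+P(q_{-1})-2I .
\]
Adding these inequalities gives \eqref{eqControl}. Then Proposition~\ref{propKey}, applied to $q_1$ and $q_{-1}$, gives \eqref{eqEmbedding}, which shows that $[\,\cdot\,]$ is a norm.

We have $A(\sigma q)=A(q)$ and $P(\sigma q)\le2P(q_1)+2P(q_{-1})\le2[q]^2$. Hence $[\theta q]\le(\sqrt3+2)[q]$. Next,
\[
\gamma(q,q)=A(q_1)-A(q_{-1})-2\Re\langle(\Re G_k)*q_1,q_{-1}\rangle-iP(q).
\]
The numbers $A(q_s)$ are nonnegative with sum $A(q)$, so $|\gamma(q,q)|\le A(q)+2I+P(q)\le2[q]^2$. The bound on $\gamma(q,\eta)$ follows by polarization. Finally,
\[
\Re\gamma(q,\sigma q)=A(q)+\Im\langle(\Im G_k)*q,\sigma q\rangle\ge A(q)-\sqrt{P(q)P(\sigma q)}\ge A(q)-P(q)-\tfrac12[q]^2,
\]
and $\Re\gamma(q,-2iq)=2P(q)$. The sum of these two relations is the last inequality in \eqref{eqCoercive}.
\end{proof}

We call $V$ \emph{regular} if it is bounded, has compact support, and satisfies the assumption of Theorem~\ref{thmKato}. The truncations \eqref{eqTrunc} are regular. For regular $V$, $\psi_0\in L^2_{\mathrm{loc}}$ and $\Im k\ge0$, the Lippmann--Schwinger equation
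\begin{equation}\label{eqLS}
q=-V(\psi_0+G_k*q)
\end{equation}
has a unique solution in $X$. It is given by a Neumann series, which converges by \eqref{eqDual} for $V/a$ and the bound $|G_k|\le G_0$. For $k>0$, the equation says that $\gamma(q,\eta)=\langle\psi_0,\eta\rangle$ for every $\eta\in X$. If
\begin{equation}\label{eqSource}
|\langle\psi_0,\eta\rangle|\le\Lambda[\eta]\quad\text{for every $\eta\in X$,}
\end{equation}
then the choice $\eta=\theta q$ gives $[q]\le8\Lambda$.

We use two kinds of incident waves. Both satisfy \eqref{eqSource}, whether or not $V$ is regular. The first is $\psi_0=G_k*f$, where $f\in L^2$ is supported in a ball of radius $R$. Since $\langle\psi_0,\eta\rangle=\langle f,G_{-k}*\eta\rangle$, estimate \eqref{eqEmbedding} gives $\Lambda=C(R/k)^{1/2}\|f\|_{L^2}$. The second is
\[
\psi_0=\phi_b,\qquad\phi_b(x)=\int_{S^2}e^{-ik\omega\cdot x}\,\overline{b(\omega)}\dif\omega,\qquad b\in L^2(S^2),
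\]
for which \eqref{eqPower} gives $\Lambda=4\pi k^{-1/2}\|b\|_{L^2}$. For regular $V$, the corresponding solutions $q^f$ and $q^b$ of \eqref{eqLS} therefore satisfy
\begin{equation}\label{eqCharges}
[q^f]\le C(R/k)^{1/2}\|f\|_{L^2}\quad\text{and}\quad[q^b]\le Ck^{-1/2}\|b\|_{L^2}.
\end{equation}

We also need the free estimate of \cite{AH}, and we recall why it is uniform in the position of the balls.

\begin{lemma}\label{lemFree}
If $f\in L^2$ is supported in a ball of radius $R$, then $k\|G_k*f\|_*\le CR^{1/2}\|f\|_{L^2}$.
\end{lemma}

\begin{proof}
Take $k=1$. Let $\vartheta\in C_c^\infty(0.8,1.2)$ be equal to $1$ on $[0.9,1.1]$, and let $\vartheta_j(\xi)=\vartheta(|\xi|^2-\xi_j^2)$. We split $\widehat{G_1}$ according to
\[
1=(1-\vartheta_1)+\vartheta_1(1-\vartheta_2)+\vartheta_1\vartheta_2(1-\vartheta_3)+\vartheta_1\vartheta_2\vartheta_3 .
\]
The Fourier transform of $G_1$ in the variables other than $x_j$ is $ie^{i\mu|x_j|}/(2\mu)$, where $\mu^2=1-|\xi|^2+\xi_j^2$ and $\Im\mu\ge0$. Thus the multiplier $(1-\vartheta_j)\widehat{G_1}$ maps $L^1_{x_j}L^2$ to $L^\infty_{x_j}L^2$, which implies the required bound for it. The factors $\vartheta_j$ act as convolutions with finite measures, and are bounded for $\|\cdot\|_*$. Finally, $1.2\le|\xi|^2\le1.8$ on the support of $\vartheta_1\vartheta_2\vartheta_3$. The last piece is thus a convolution with a Schwartz function, and also maps $L^1_{x_1}L^2$ to $L^\infty_{x_1}L^2$.
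\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmResolvent}]
By strong resolvent convergence, we may assume that $V$ is regular. Let $f\in L^2(B')$ and $g\in L^2(B)$ have norm one, and let
\[
F(k)=k\langle G_k*(f+q^f),g\rangle\quad\text{for $\Im k\ge0$.}
\]
The Neumann series shows that $F$ is continuous, holomorphic in the open half-plane, and $O(|k|)$. For $k>0$, Lemma~\ref{lemFree}, \eqref{eqEmbedding} and \eqref{eqCharges} give $|F(k)|\le C\sqrt{RR'}$. The same bound holds for $k<0$ by conjugation, and then in the half-plane by the Phragm\'en--Lindel\"of principle. When $\Im k>0$ we have $F(k)=k\langle(H-k^2)^{-1}f,g\rangle$, and \eqref{eqResolvent} follows.
\end{proof}

For a bounded potential with compact support, a number $\kappa\in\mathbb C$ is a \emph{resonance} if the equation $q=-V(G_\kappa*q)$ has a nontrivial solution $q\in L^2_c$.

\begin{corollary}
If $V$ is bounded, is supported in $B_R$ and satisfies \eqref{eqHardy}, then every resonance satisfies $|\Im\kappa|\ge c\min\{|\Re\kappa|,1/R\}$, where $c>0$ is absolute.
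\end{corollary}

\begin{proof}
We may assume that $k=\Re\kappa>0$ and $\tau=|\Im\kappa|\le1/R$. Then $|G_\kappa-G_k|\le C\tau$ on $B_{2R}$. By Proposition~\ref{propCoercive},
\[
\tfrac12[q]^2\le|\gamma(q,\theta q)|=|\langle(G_\kappa-G_k)*q,\theta q\rangle|\le C\tau(R+1/k)[q]^2 .\qedhere
\]
\end{proof}

\begin{example}\label{exDimension}
In $\R^N$ with $N\ge3$, let
\[
u=(1+|x|^2)^{-\frac{N-2}2}\quad\text{and}\quad V=\frac{\Delta u}u=-\frac{N(N-2)}{(1+|x|^2)^2},
\]
so that \eqref{eqSuper} holds. If $N\ge5$, then $u\in L^2$ and zero is an eigenvalue of $H$. Let $u_L=u\,\chi(\cdot/L)$, where $\chi\in C_c^\infty(B_2)$ equals $1$ on $B_1$ and $L\ge2$. If $N\ge4$, then $\langle(H+L^{-2})u_L,u_L\rangle\le C_NL^{-2}\log L$. By the Cauchy--Schwarz inequality,
\[
\langle(H+L^{-2})^{-1}\one_{B_1},\one_{B_1}\rangle\ge c_N\frac{L^2}{\log L},
\]
so \eqref{eqResolvent} does not hold with any constant.
\end{example}

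\section{Proofs of Theorem~\ref{thmWave} and Corollary~\ref{corAAP}}\label{secWave}

For regular $V$, $k>0$ and $f\in L^2_c$, define $\mathcal F(k)f\in L^2(S^2)$ by
\[
\mathcal F(k)f(\omega)=(f+q^f)^\wedge(k\omega).
\]
The wave operator $\Omega_+$ is then unitary, and the classical eigenfunction expansion \cite[Section~14.6]{Hormander} states that
\begin{equation}\label{eqExpansion}
\widehat{\Omega_+^*f}(k\omega)=\mathcal F(k)f(\omega).
\end{equation}
By \eqref{eqLS}, the integrals $\int\phi_b\,q^f$ and $\int(G_k*f)\,q^b$ are both equal to $\int\sigma q^fq^b/|V|-\int q^f(G_k*q^b)$. Therefore
\begin{equation}\label{eqReciprocity}
\langle\mathcal F(k)f,b\rangle_{L^2(S^2)}=\int f\,(\phi_b+G_k*q^b).
\end{equation}

Now let $V$ be any potential satisfying \eqref{eqHardy}. Objects associated with $V_n$ carry the index $n$; in particular $\Omega_n$ is the wave operator of $H_n$ for $t\to+\infty$. The main point is that the scattering data converge strongly, so that no mass is lost in the limit. The argument is that of C\'ea's lemma for Galerkin approximations.

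\begin{lemma}\label{lemCauchy}
Let $k>0$ and let $\psi_0$ satisfy \eqref{eqSource}. The solutions $q_n$ of \eqref{eqLS} with potential $V_n$ form a Cauchy sequence for the norm $[\,\cdot\,]$.
\end{lemma}

\begin{proof}
The spaces $X_n\subset X$ increase with $n$. On $X_n$ we have
\[
\gamma_n(q,\eta)=\gamma(q,\eta)+e_n(\sigma q,\eta)\quad\text{and}\quad[q]_n^2=[q]^2+e_n(q,q),
\]
where $e_n(q,\eta)=\int(1/|V_n|-1/|V|)q\bar\eta$ is a nonnegative form. Let $\mathcal X$ be the completion of $\bigcup_nX_n$ for $[\,\cdot\,]$. By \eqref{eqCoercive} and the Lax--Milgram theorem, there is $q_\infty\in\mathcal X$ such that $\gamma(q_\infty,\theta\eta)=\langle\psi_0,\theta\eta\rangle$ for every $\eta\in\bigcup_nX_n$. Given $\eta\in X_m$ and $n\ge m$, the function $d=q_n-\eta$ satisfies
\[
\gamma_n(d,\theta d)=\gamma(q_\infty-\eta,\theta d)-e_n(\sigma\eta,\theta d).
\]
Using \eqref{eqCoercive} for $V_n$ and for $V$, we get
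\[
[d]\le[d]_n\le C[q_\infty-\eta]+Ce_n(\eta,\eta)^{1/2}.
\]
The last term tends to zero by dominated convergence. Thus $\limsup_n[q_n-q_\infty]\le C[q_\infty-\eta]$, which can be made arbitrarily small.
\end{proof}

To pass from stationary to time-dependent scattering, we need a bound for the free evolution.

\begin{lemma}\label{lemTail}
Let $\widehat f\in C_c^\infty(\R^3\setminus\{0\})$, $k>0$ and $1\le t<t'$. The function $h_k=\int_t^{t'}e^{i\tau k^2}e^{-i\tau H_0}f\dif\tau$ satisfies
\[
|h_k(x)|\le C_f\,t^{-1/10}(1+|x|)^{-3/5}.
\]
\end{lemma}

\begin{proof}
The dispersive estimate gives $|h_k|\le C_ft^{-1/2}$. In polar coordinates,
\[
e^{-i\tau H_0}f(x)=\int e^{-i\tau\mu}\Phi_x(\mu)\dif\mu,\qquad
\Phi_x(\mu)=\frac{\sqrt\mu}{16\pi^3}\int_{S^2}e^{i\sqrt\mu\,\omega\cdot x}\widehat f(\sqrt\mu\,\omega)\dif\omega .
\]
The functions $\Phi_x$ are supported in a fixed compact subset of $(0,\infty)$. By stationary phase, $|\Phi_x|\le C_f/(1+|x|)$ and $|\Phi_x'|\le C_f$. We have $h_k(x)=2\pi\Pi\Phi_x(k^2)$, where $\Pi$ is the Fourier projection onto $[t,t']$. By M.~Riesz's theorem, $\Pi$ is bounded on $L^4(\R)$ uniformly in $t$ and $t'$. Hence
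\[
\|\Pi\Phi_x\|_{L^\infty}^4\le4\|\Pi\Phi_x\|_{L^4}^3\|\Pi\Phi_x'\|_{L^4}\le C_f(1+|x|)^{-3}.
\]
We conclude by taking the geometric mean of the two bounds, with weights $1/5$ and $4/5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmWave}]
By \eqref{eqResolvent}, the spectral measure of each $f\in L^2_c$ has a locally bounded density on $(0,\infty)$ and no atom at $0$. Thus $H$ is purely absolutely continuous. In particular, $\one_J(H_n)\to\one_J(H)$ strongly for every compact interval $J\subset(0,\infty)$.

\emph{Step 1: $\Omega_n^*$ converges strongly to an isometry $U$.} Let $f\in L^2_c$. By Lemma~\ref{lemCauchy} and \eqref{eqPower}, $\mathcal F_n(k)f$ converges in $L^2(S^2)$ for every $k>0$; we call the limit $\mathcal F(k)f$. By \eqref{eqCharges}, the operators $\mathcal F_n(k)$ are bounded on each space $L^2(B_R)$, uniformly in $n$ and locally uniformly in $k$. It follows from \eqref{eqExpansion} that $\one_J(H_0)\Omega_n^*f$ converges in $L^2$. Moreover,
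\[
\|(1-\one_J(H_0))\Omega_n^*f\|=\|(1-\one_J(H_n))f\|\to\|(1-\one_J(H))f\|,
\]
which is small when $J$ is large. This proves the claim. We have $\widehat{Uf}(k\omega)=\mathcal F(k)f(\omega)$ and $\one_J(H_0)U=U\one_J(H)$.

\emph{Step 2: $U$ is onto.} Let $g$ be orthogonal to the range of $U$. Then so is $\one_J(H_0)g$ for every $J$. By separability, for almost every $k$ the function $b=\widehat g(k\,\cdot)$ is orthogonal to $\mathcal F(k)f$ for all $f\in L^2_c$. Fix such a $k$. By \eqref{eqReciprocity},
\[
\phi_b+G_k*q_n^b\to0\quad\text{in the sense of distributions.}
\]
Applying $-\Delta-k^2$, we see that $q_n^b\to0$ in the same sense. By \eqref{eqEmbedding} and \eqref{eqCharges},
\begin{equation}\label{eqGrowth}
\int_{B_R}|q_n^b|\le C_kR^{1/2}\|b\|_{L^2}\quad\text{for every $R\ge1$,}
\end{equation}
where $C_k$ is locally bounded in $k$ and independent of $n$. For $f\in C_c^\infty$, the function $G_k*f$ is smooth and $O(1/|x|)$. Hence $\int f\,(G_k*q_n^b)=\int q_n^b\,(G_k*f)\to0$. We deduce that $\phi_b=0$, that is, $b=0$. Thus $g=0$.

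\emph{Step 3: $\Omega_+=U^*$.} Let $f$ and $h_k$ be as in Lemma~\ref{lemTail}, and set $f_n(t)=e^{itH_n}e^{-itH_0}f$. Then
\[
f_n(t')-f_n(t)=i\int_t^{t'}e^{i\tau H_n}V_ne^{-i\tau H_0}f\dif\tau .
\]
By \eqref{eqExpansion}, the Fourier transform of $\Omega_n^*(f_n(t')-f_n(t))$ on the sphere of radius $k$ is $i\mathcal F_n(k)(V_nh_k)$. By \eqref{eqReciprocity}, \eqref{eqLS}, \eqref{eqGrowth} and Lemma~\ref{lemTail}, for every $b\in L^2(S^2)$,
\[
|\langle\mathcal F_n(k)(V_nh_k),b\rangle|=\biggl|\int h_k\,q_n^b\biggr|\le C_fC_k\,t^{-1/10}\|b\|_{L^2}.
\]
Letting $t'\to\infty$, we obtain $\|\one_J(H_n)(\Omega_nf-f_n(t))\|\le C_{f,J}\,t^{-1/10}$, uniformly in $n$. As $n\to\infty$, we have $\Omega_nf\to U^*f$ weakly and $f_n(t)\to e^{itH}e^{-itH_0}f$ strongly. Therefore
\[
\|\one_J(H)(U^*f-e^{itH}e^{-itH_0}f)\|\le C_{f,J}\,t^{-1/10}.
\]
Since $J$ is arbitrary, $e^{itH}e^{-itH_0}f\to U^*f$ weakly as $t\to+\infty$. The convergence is strong because $U^*$ is unitary. By density, $\Omega_+$ exists and equals $U^*$. The statement for $\Omega_-$ follows by complex conjugation.
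\end{proof}

\begin{proof}[Proof of Corollary~\ref{corAAP}]
In view of Proposition~\ref{propAAP} and Theorem~\ref{thmWave}, we only have to show that (c) implies (b). If (c) holds, then $H\ge0$. As $V\le0$, the operator $(H+\lambda)^{-1}$ is given by \eqref{eqMajorant}, and its kernel dominates that of $(H_n+\lambda)^{-1}$. Hence $\|(H_n+\lambda)^{-1}\|\le1/\lambda$, that is, $H_n\ge0$. We get (b) by monotone convergence.
\end{proof}

\section{Proof of Theorem~\ref{thmStrichartz}}

We may assume that $2<p<3$, so that the conjugate exponents satisfy $\ell'<p'<2$. In this section constants may depend on $p$. For $g\in C_c^\infty(\R\times\R^3)$, we write
\[
\|g\|=\|g\|_{L^{\ell'}(\R;L^{p'})}\quad\text{and}\quad g_k=\int_\R e^{itk^2}g(t,\cdot)\dif t .
\]
The Fourier transform in $t$ maps $L^1(\R;L^{p'})$ to $L^\infty(\R;L^{p'})$. By the inequalities of Hausdorff--Young and Minkowski, it also maps $L^{p'}(\R;L^{p'})$ to $L^p(\R;L^{p'})$. Interpolating, we get
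\begin{equation}\label{eqHY}
\int_1^2\|g_k\|_{L^{p'}}^2\dif k\le C\|g\|^2 .
\end{equation}

\begin{proposition}\label{propBilinear}
Let $s\in\{1,-1\}$ and let $q=(q_k)_{1\le k\le2}$ be a measurable family in $L^2_c$. Then $\mathcal B(q,g)=\int_1^2\int g_k\,(G_k*q_k)\dif x\dif k$ satisfies
\[
|\mathcal B(q,g)|\le C\biggl(\int_1^2\bigl(D_s(q_k)+P(q_k)\bigr)\dif k\biggr)^{1/2}\|g\|,
\]
where $D_s(q_k)$ and $P(q_k)$ are computed at the wave number $k$.
\end{proposition}

The proof adapts the bisection argument of Christ and Kiselev \cite{CK}, with cuts along spheres. Given $R>0$, take a smooth function $\vartheta:\R^3\to[0,\pi/2]$ that vanishes on $B_R$, equals $\pi/2$ outside $B_{2R}$ and satisfies $|\nabla^j\vartheta|\le CR^{-j}$ for $j=1,2$. Let $\chi_1=\cos\vartheta$ and $\chi_2=\sin\vartheta$. For a parameter $\lambda\ge1$, set
\[
\mathcal N(q)^2=\int_1^2\bigl(\lambda D_s(q_k)+P(q_k)\bigr)\dif k .
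\]

\begin{lemma}\label{lemCut}
If $R\ge1$, then, with constants independent of $\lambda$,
\begin{gather}
\mathcal N(\chi_1q)^2+\mathcal N(\chi_2q)^2\le(1+C/\lambda)\,\mathcal N(q)^2,\label{eqOrthogonal}\\
\biggl|\mathcal B(q,g)-\sum_{j=1,2}\mathcal B(\chi_jq,\chi_jg)\biggr|\le C\mathcal N(q)\|g\| .\label{eqCommutator}
\end{gather}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemCut}]
Fix $k$, let $\alpha$ and $\beta$ be the densities of $q_k$, and let $\delta=1-\cos(\vartheta(x)-\vartheta(y))$. Replacing $q_k$ by the pair $\chi_1q_k$, $\chi_2q_k$ increases $\lambda D_s+P$ by
\[
-\iint\frac{\delta}{4\pi r}\bigl(\lambda(\alpha-s\beta\cos kr)+\beta\sin kr\bigr)\le\frac1{2\lambda}\iint\frac{\delta\alpha}{4\pi r},
\]
where we used that $\beta^2\sin^2kr\le2\alpha(\alpha-s\beta\cos kr)$. The function $\delta$ vanishes unless $x$ or $y$ lies in $B_{2R}$, and $\delta/r\le C/(R+|y|)$ for $x\in B_{2R}$. By \eqref{eqKey},
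\[
\iint\frac{\delta\alpha}r\le C\int_{B_{2R}}|q_k|\int\frac{|q_k(y)|}{R+|y|}\dif y\le C\bigl(D_s(q_k)+P(q_k)\bigr).
\]
This proves \eqref{eqOrthogonal}.

For \eqref{eqCommutator} we use the free estimate
\begin{equation}\label{eqMixed}
\int_1^2\|G_k*g_k\|_{W^{1,2}(B_{2R})}^2\dif k\le CR\|g\|^2 .
\end{equation}
To check it, let $\Pi$ be a smooth Fourier cutoff in $x$, equal to $1$ for $\frac12\le|\xi|\le3$ and supported where $\frac14<|\xi|<4$. The operator $(1-\Pi)G_k*{}$ maps $W^{-1,2}$, and hence $L^{p'}$, to $W^{1,2}$. Its contribution is thus controlled by \eqref{eqHY}. By the free Strichartz estimate and \eqref{eqSmoothing} for $V=0$, the operator
\[
g\longmapsto\int_\R e^{-i(t-\tau)H_0}\Pi g(\tau)\dif\tau
\]
maps $L^{\ell'}(\R;L^{p'})$ to $L^2(\R;W^{1,2}(B_{2R}))$ with norm at most $CR^{1/2}$. Since $\ell'<2$, the Christ--Kiselev lemma \cite{CK} gives the same bound for the integral over $\tau<t$. The Fourier transform in $t$ of this retarded integral, at $k^2$, is $-iG_k*\Pi g_k$. Plancherel's theorem now yields \eqref{eqMixed}.

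Let $\psi_k=G_k*q_k$ and $z_{j,k}=G_k*(\chi_jg_k)$. As in \eqref{eqCutoff},
\[
\chi_j\psi_k-G_k*(\chi_jq_k)=G_k*\bigl(\psi_k\Delta\chi_j-2\Div(\psi_k\nabla\chi_j)\bigr).
\]
Since $\chi_1^2+\chi_2^2=1$, the difference in \eqref{eqCommutator} equals
\[
\sum_{j=1,2}\int_1^2\int\psi_k\,\bigl(z_{j,k}\Delta\chi_j+2\nabla\chi_j\cdot\nabla z_{j,k}\bigr)\dif x\dif k .
\]
The derivatives of $\chi_j$ are bounded by $C/R$ and vanish outside $B_{2R}$. We conclude by applying \eqref{eqKey} to $\psi_k$ and \eqref{eqMixed} to $\chi_jg$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propBilinear}]
By \eqref{eqLocal} and \eqref{eqHY},
\begin{equation}\label{eqUnit}
|\mathcal B(q,g)|\le C\mathcal N(q)\|g\|\quad\text{if $g$ vanishes outside some set $\R\times B_2(x_0)$.}
\end{equation}
Given $\rho>0$, let $C_\rho$ be the least constant such that $|\mathcal B(q,g)|\le C_\rho\,\mathcal N(q)\|g\|$ for all $q$ and all $g\in C_c^\infty(\R\times B_\rho)$. It is finite by \eqref{eqUnit} and a partition of unity. We bound it independently of $\rho$.

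Let $\|g\|=1$, and let $\mu$ be the probability measure on $\R^3$ with density
\[
\int_{\{t\,:\,g(t)\ne0\}}|g(t,x)|^{p'}\|g(t)\|_{L^{p'}}^{\ell'-p'}\dif t .
\]
For every bounded real function $\chi$ of $x$, the inequalities of Jensen and H\"older give
\begin{equation}\label{eqJensen}
\|\chi g\|^2\le\|\chi\|_{L^{p'}(\mu)}^2\le\mu(\{\chi\ne0\})^{\frac2{p'}-1}\int\chi^2\dif\mu .
\end{equation}
Fix $c_0>0$ such that each ball can be covered by at most $1/(2c_0)$ balls of half its radius. By continuity, there is $R>0$ with $\max_{x}\mu(B_R(x))=c_0$. If $x_0$ is a maximum point, then $\mu(B_{2R}(x_0))\le1/2$. We center the functions $\chi_1$ and $\chi_2$ at $x_0$. Then $\mu(\{\chi_j\ne0\})\le1-c_0$, and by \eqref{eqJensen},
\[
\|\chi_1g\|^2+\|\chi_2g\|^2\le\nu^2,\quad\text{where}\quad\nu^2=(1-c_0)^{\frac2{p'}-1}<1 .
\]

If $R\le1$, we write $g=\chi_1^2g+\chi_2^2g$ and get $|\mathcal B(q,g)|\le(C+\nu C_\rho)\mathcal N(q)$ from \eqref{eqUnit}. If $R>1$, we apply Lemma~\ref{lemCut} and the Cauchy--Schwarz inequality. Together, the two cases give
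\[
C_\rho\le C+\nu(1+C/\lambda)^{1/2}C_\rho .
\]
We choose $\lambda$, depending only on $p$, so that the coefficient of $C_\rho$ on the right is less than one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmStrichartz}]
Since $e^{-itH_n}\to e^{-itH}$ strongly, by Fatou's lemma we may assume that $V$ is regular. Suppose first that $f=\one_{[1,4]}(H)f$, and let $b_k=\widehat{\Omega_+^*f}(k\,\cdot)$. By \eqref{eqExpansion} and \eqref{eqReciprocity},
\[
\int_\R\langle g(t),e^{-itH}f\rangle\dif t=\frac1{(2\pi)^3}\int_1^2\int g_k\,\bigl(\phi_{b_k}+G_k*q^{b_k}\bigr)\dif x\,k^2\dif k .
\]
The term with $\phi_{b_k}$ equals $\int\langle g(t),e^{-itH_0}\Omega_+^*f\rangle\dif t$, which is controlled by the free Strichartz estimate. In the other term, we split $q^{b_k}$ according to the sign of $V$ and apply Proposition~\ref{propBilinear} to both parts. By \eqref{eqControl} and \eqref{eqCharges}, it is at most
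\[
C\biggl(\int_1^2\|b_k\|_{L^2}^2\dif k\biggr)^{1/2}\|g\|\le C\|f\|_{L^2}\|g\| .
\]
By duality, \eqref{eqStrichartz} holds for such $f$.

The class of regular potentials and estimate \eqref{eqStrichartz} are invariant under scaling. Hence the estimate holds with the same constant for $f_j=\one_{[4^j,4^{j+1})}(H)f$, for every $f\in L^2$ and $j\in\mathbb Z$. The functions $e^{-itH}f_j$ have their time frequencies in lacunary intervals. By the Littlewood--Paley inequality in $t$ for functions with values in $L^p$ \cite{Bourgain}, and by Minkowski's inequality,
\[
\Bigl\|\sum_je^{-itH}f_j\Bigr\|_{L^\ell L^p}\le C\Bigl\|\Bigl(\sum_j|e^{-itH}f_j|^2\Bigr)^{1/2}\Bigr\|_{L^\ell L^p}\le C\Bigl(\sum_j\|f_j\|_{L^2}^2\Bigr)^{1/2}
\]
for all finite sums. The theorem follows.
\end{proof}

\begin{example}\label{exStrichartz}
Take $V$ and $u_L$ as in Example~\ref{exDimension}, with $N=3$. Then $\|u_L\|_{L^2}\le CL^{1/2}$ and $\|Hu_L\|_{L^2}\le CL^{-3/2}$. Assume that \eqref{eqStrichartz} holds for this potential and some $3\le p\le6$. Taking the norm in $L^\ell((0,L^2);L^p)$ of the identity
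\[
u_L=e^{-itH}u_L+i\int_0^te^{-i(t-\tau)H}Hu_L\dif\tau,
\]
we get $\|u_L\|_{L^p}\le CL^{3/p-1}$. This is false for large $L$, since $\|u_L\|_{L^p}\ge c$ and $u\notin L^3(\R^3)$.
\end{example}

\section{Proof of Theorem~\ref{thmIndex}}

We first show that all bound states can be removed by subtracting a bounded part of the potential.

\begin{lemma}\label{lemSplit}
Under the assumption of Theorem~\ref{thmIndex}, the form of $-\Delta-|V|$ is bounded from below, and $V^{(m)}=V-T_m(V)\one_{B_m}$ satisfies \eqref{eqHardy} for all large $m$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemSplit}]
The form cannot be negative on infinitely many test functions with disjoint supports. It is therefore nonnegative outside some ball, and in some punctured ball around each point. The punctures can be removed, because points have zero capacity. Take a finite smooth partition $\sum_j\chi_j^2=1$ subordinate to this covering of $\R^3$. Applying the local inequalities to $\chi_j\varphi$ and summing, we get
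\[
\int|V|\varphi^2\le\int(|\nabla\varphi|^2+\zeta\varphi^2),\quad\text{where}\quad\zeta=\sum_j|\nabla\chi_j|^2\in C_c^\infty(\R^3).
\]
This proves the first assertion.

Let $u$ be given by Lemma~\ref{lemSuper}. Since $\zeta u\in L^2_c$, the function $w=G_0*(\zeta u)$ is continuous, harmonic outside $\supp\zeta$, and tends to zero at infinity. The function $u+w$ is positive and superharmonic, so $u+w=c_1+G_0*\mu$ for a constant $c_1\ge0$ and a measure $\mu\ge|V|u$. The nonnegative superharmonic functions
\[
w_m=c_1+G_0*\bigl(\mu-|V^{(m)}|u\bigr)
\]
increase everywhere to $c_1+G_0*\mu$. This limit is everywhere larger than $w$, because $u$ is locally bounded away from zero. By lower semicontinuity and compactness, $w_m>w$ on $\supp\zeta$ for large $m$. The maximum principle then gives $w_m\ge w$ in $\R^3$, that is, $u\ge G_0*(|V^{(m)}|u)$. This is \eqref{eqSchur} for $V^{(m)}$, and Proposition~\ref{propAAP} applies.
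\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmIndex}]
Fix $m$ as in Lemma~\ref{lemSplit}, let $B=B_m$, and let $H'$ be the operator with potential $V^{(m)}$. By Proposition~\ref{propOperator}, $H=H'+T_m(V)\one_B$.

We claim that $\one_B(H'+1)^{-1}$ is a Hilbert--Schmidt operator. The kernel of $(H'+1)^{-1}$ is dominated by the kernel $\mathcal K(x,y)$ of \eqref{eqMajorant}, taken with potential $V^{(m)}$ and $\lambda=1$. For each $y$, the function $\mathcal K(\cdot,y)$ is the convolution of $G_i=e^{-|x|}/(4\pi|x|)$ with a nonnegative measure. Since
\[
\|G_i(\cdot-z)\|_{L^2(B)}\le C_B\|G_i(\cdot-z)\|_{L^1(B)}\quad\text{for every $z\in\R^3$,}
\]
Minkowski's inequality gives the same estimate for $\mathcal K(\cdot,y)$. Hence
\[
\int_{\R^3}\int_B\mathcal K(x,y)^2\dif x\dif y\le C_B^2\|\mathcal K\one_B\|_{L^2}^2<\infty,
\]
as claimed. The operators $H$ and $H'$ have the same domain, so $\one_B(H+i)^{-1}$ and $\one_B(H'-i)^{-1}$ are Hilbert--Schmidt as well. Therefore
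\[
(H'-i)^{-1}-(H-i)^{-1}=(H-i)^{-1}\one_B\,T_m(V)\,\one_B(H'-i)^{-1}
\]
is of trace class. By the Kuroda--Birman theorem \cite[Theorem~XI.9]{RS}, this implies that the wave operators of the pair $(H,H')$ exist and are complete. Those of the pair $(H',H_0)$ are unitary by Theorem~\ref{thmWave}. The conclusion follows from the chain rule for wave operators.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} S.~Agmon and L.~H\"ormander, \emph{Asymptotic properties of solutions of differential equations with simple characteristics}, J. Analyse Math. \textbf{30} (1976), 1--38.

\bibitem{BCZ} A.-S.~Bonnet-Ben Dhia, P.~Ciarlet Jr., and C.~M.~Zw\"olf, \emph{Time harmonic wave diffraction problems in materials with sign-shifting coefficients}, J. Comput. Appl. Math. \textbf{234} (2010), 1912--1919.

\bibitem{BM} J.-M.~Bouclet and H.~Mizutani, \emph{Uniform resolvent and Strichartz estimates for Schr\"odinger equations with critical singularities}, Trans. Amer. Math. Soc. \textbf{370} (2018), 7293--7333.

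\bibitem{Bourgain} J.~Bourgain, \emph{Vector-valued singular integrals and the $H^1$--BMO duality}, Probability theory and harmonic analysis, Dekker, New York, 1986, 1--19.

\bibitem{BOP} S.~Buccheri, L.~Orsina, and A.~C.~Ponce, \emph{An Agmon--Allegretto--Piepenbrink principle for Schr\"odinger operators}, arXiv preprint, November 2021.

\bibitem{BPST} N.~Burq, F.~Planchon, J.~G.~Stalker, and A.~S.~Tahvildar-Zadeh, \emph{Strichartz estimates for the wave and Schr\"odinger equations with potentials of critical decay}, Indiana Univ. Math. J. \textbf{53} (2004), 1665--1680.

\bibitem{CK} M.~Christ and A.~Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. \textbf{179} (2001), 409--425.

\bibitem{DK} D.~Damanik and R.~Killip, \emph{Half-line Schr\"odinger operators with no bound states}, Acta Math. \textbf{193} (2004), 31--72.

\bibitem{DKS} D.~Damanik, R.~Killip, and B.~Simon, \emph{Schr\"odinger operators with few bound states}, Comm. Math. Phys. \textbf{258} (2005), 741--750.

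\bibitem{DMSY} G.~Dell'Antonio, A.~Michelangeli, R.~Scandone, and K.~Yajima, \emph{$L^p$-boundedness of wave operators for the three-dimensional multi-centre point interaction}, Ann. Henri Poincar\'e \textbf{19} (2018), 283--322.

\bibitem{FKV} L.~Fanelli, D.~Krej\v ci\v r\'ik, and L.~Vega, \emph{Spectral stability of Schr\"odinger operators with subordinated complex potentials}, J. Spectr. Theory \textbf{8} (2018), 575--604.

\bibitem{Hormander} L.~H\"ormander, \emph{The analysis of linear partial differential operators II}, Springer, Berlin, 1983.

\bibitem{JK} A.~Jensen and T.~Kato, \emph{Spectral properties of Schr\"odinger operators and time-decay of the wave functions}, Duke Math. J. \textbf{46} (1979), 583--611.

\bibitem{Kato} T.~Kato, \emph{Wave operators and similarity for some non-selfadjoint operators}, Math. Ann. \textbf{162} (1966), 258--279.

\bibitem{LP} M.~Lucia and S.~Prashanth, \emph{Criticality theory for Schr\"odinger operators with singular potential}, J. Differential Equations \textbf{265} (2018), 3400--3440.

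\bibitem{Mizutani} H.~Mizutani, \emph{Remarks on endpoint Strichartz estimates for Schr\"odinger equations with the critical inverse-square potential}, J. Differential Equations \textbf{263} (2017), 3832--3853.

\bibitem{Morawetz} C.~S.~Morawetz, \emph{Time decay for the nonlinear Klein--Gordon equation}, Proc. Roy. Soc. London Ser. A \textbf{306} (1968), 291--296.

\bibitem{Pearson} D.~B.~Pearson, \emph{An example in potential scattering illustrating the breakdown of asymptotic completeness}, Comm. Math. Phys. \textbf{40} (1975), 125--146.

\bibitem{PV} B.~Perthame and L.~Vega, \emph{Morrey--Campanato estimates for Helmholtz equations}, J. Funct. Anal. \textbf{164} (1999), 340--355.

\bibitem{RS} M.~Reed and B.~Simon, \emph{Methods of modern mathematical physics}, vols. III and IV, Academic Press, New York, 1979 and 1978.

\bibitem{RoS} I.~Rodnianski and W.~Schlag, \emph{Time decay for solutions of Schr\"odinger equations with rough and time-dependent potentials}, Invent. Math. \textbf{155} (2004), 451--513.

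\bibitem{RT} I.~Rodnianski and T.~Tao, \emph{Effective limiting absorption principles, and applications}, Comm. Math. Phys. \textbf{333} (2015), 1--95.

\bibitem{Saf1} O.~Safronov, \emph{Multi-dimensional Schr\"odinger operators with no negative spectrum}, Ann. Henri Poincar\'e \textbf{7} (2006), 781--789.

\bibitem{Saf2} O.~Safronov, \emph{The rate of accumulation of negative eigenvalues to zero and the absolutely continuous spectrum}, arXiv:2208.09039.

\bibitem{Simon} B.~Simon, \emph{Schr\"odinger semigroups}, Bull. Amer. Math. Soc. (N.S.) \textbf{7} (1982), 447--526.

\bibitem{Suzuki} T.~Suzuki, \emph{Solvability of nonlinear Schr\"odinger equations with some critical singular potential via generalized Hardy--Rellich inequalities}, Funkcial. Ekvac. \textbf{59} (2016), 1--34.

\bibitem{VZ} J.~L.~V\'azquez and E.~Zuazua, \emph{The Hardy inequality and the asymptotic behaviour of the heat equation with an inverse-square potential}, J. Funct. Anal. \textbf{173} (2000), 103--153.

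\bibitem{Yajima} K.~Yajima, \emph{Dispersive estimates for Schr\"odinger equations with threshold resonance and eigenvalue}, Comm. Math. Phys. \textbf{259} (2005), 475--509.

\end{thebibliography}

\end{document}
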